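\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator\Hilb{Hilb}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\HH{H}
\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\newcommand\IC{\mathbb{C}}
\newcommand\IP{\mathbb{P}}
\newcommand\IQ{\mathbb{Q}}
\newcommand\IZ{\mathbb{Z}}
\newcommand\sym{\mathfrak{S}}

\title{A derived Torelli theorem for Hilbert schemes of points\\ on rational and ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
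\maketitle

\begin{abstract}
We study whether the derived category of the Hilbert scheme of $n$ points on a surface $S$ of negative Kodaira dimension determines the derived category of $S$. We prove that it does if $-K_S$ is pseudo-effective, if $S$ has irregularity at least two, or if $K_S^2\leq 2-2n$. For each $n$ this gives the converse to a theorem of Ploog for all rational and ruled surfaces outside finitely many topological types.

The main step is to show that, under the same assumptions, every K-equivalence from $\Hilb^nS$ to another Hilbert scheme of $n$ points on a surface is an isomorphism preserving the diagonal. For these surfaces this extends a recent theorem of Sarkar from isomorphisms to K-equivalences.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Derived equivalences of Hilbert schemes of points on surfaces}
Let $S$ be a smooth projective surface. The Hilbert scheme of points $\Hilb^nS$ is a smooth projective variety of dimension $2n$ \cite{fogarty}. By Bridgeland--King--Reid \cite{bkr} and Haiman \cite{haiman}, its derived category is that of the quotient stack $[S^n/\sym_n]$. Ploog \cite{ploog} deduced from this the implication
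\begin{equation}\label{eq:ploog}
  \Db(S)\cong\Db(T)\quad\Longrightarrow\quad\Db(\Hilb^nS)\cong\Db(\Hilb^nT).
\end{equation}
The \emph{derived Torelli problem} for Hilbert schemes asks whether the converse holds. For K3 surfaces it does, by work of Beckmann \cite{beckmann}.

The analogous problem for isomorphisms has recently been solved. Belmans--Oberdieck--Rennemo \cite{bor} treated weak del Pezzo surfaces and surfaces of general type, and Hayashi \cite{hayashi} treated rational surfaces of positive anticanonical Iitaka dimension. Bansal--Sarkar--Vats \cite{bsv} classified the surfaces for which $\Hilb^nS$ has a non-natural automorphism preserving the diagonal. Finally, Sarkar \cite{sarkar} proved that the variety $\Hilb^nS$ determines $S$ unless $S$ is a K3 surface, and that its automorphisms preserve the diagonal unless $S$ is a K3 or abelian surface.

We consider the derived problem for surfaces of negative Kodaira dimension. For a del Pezzo surface it is easy, because the anticanonical ring of $\Hilb^nS$ is a derived invariant and recovers the symmetric product of $S$. For a general rational or ruled surface, however, no nonzero power of the canonical bundle has sections, and to our knowledge the problem has been open. Our main result is the following.

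\begin{alphatheorem}[Section \ref{subsection:elliptic}]\label{theorem:derived}
Let $n\geq2$, and let $S$ be a smooth projective surface of Kodaira dimension $-\infty$ which satisfies at least one of the following conditions:
\begin{enumerate}
  \item[(i)] $-K_S$ is pseudo-effective;
  \item[(ii)] $\dim\HH^1(S,\mathcal{O}_S)\geq2$;
  \item[(iii)] $K_S^2\leq 2-2n$.
\end{enumerate}
Then for every smooth projective surface $T$ we have
\begin{equation}
  \Db(\Hilb^nS)\cong\Db(\Hilb^nT)\quad\Longleftrightarrow\quad\Db(S)\cong\Db(T).
\end{equation}
Unless $S$ is a relatively minimal elliptic surface, both sides are equivalent to $S\cong T$.
\end{alphatheorem}

If $K_S^2\geq0$, then $-K_S$ lies in the closure of the positive cone, so (i) holds. We thus obtain the following special cases.

\begin{alphacorollary}
The converse to \eqref{eq:ploog} holds if $S$ is a geometrically ruled surface, a rational or ruled surface with a nonzero Poisson structure, or a blowup of $\IP^2$ in at most $9$ or at least $2n+7$ points in arbitrary position.
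\end{alphacorollary}

\subsection{K-equivalences of Hilbert schemes}
A birational map $\varphi\colon X\dashrightarrow X'$ of smooth projective varieties is a \emph{K-equivalence} if $K_X$ and $K_{X'}$ have the same pullback to a common resolution. A variant of an argument of Kawamata \cite{kawamata} shows that derived equivalent Hilbert schemes of rational or ruled surfaces are K-equivalent, unless both surfaces are elliptic. We treat the elliptic case using Orlov's description of equivalences between abelian varieties \cite{orlov-abelian}. The rest of Theorem \ref{theorem:derived} follows from our second result.

\begin{alphatheorem}[Section \ref{section:K}]\label{theorem:K}
Let $n$ and $S$ be as in Theorem \ref{theorem:derived}, and let $T$ be a smooth projective surface. Every K-equivalence $\Hilb^nS\dashrightarrow\Hilb^nT$ is an isomorphism which identifies the divisors of non-reduced subschemes. If one exists, then $S\cong T$.
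\end{alphatheorem}

A K-equivalence need not preserve the nef cone or the cup product, so we need substitutes for both. For the cup product we use intersection numbers in which all but two factors are canonical classes or come from the Albanese variety. For the nef cone we use the fact that a K-equivalence is defined at the generic point of any subvariety of codimension two on which the canonical class has nonzero top power. We apply this to the locus of subschemes having two points on a given curve. The resulting inequality is incompatible with the Pell-type equation satisfied by a second diagonal.

\subsection{The remaining cases}
Theorem \ref{theorem:derived} does not cover all surfaces of negative Kodaira dimension. We leave open the surfaces of irregularity $0$ or $1$ for which $3-2n\leq K_S^2\leq-1$ and $-K_S$ is not pseudo-effective. For Hilbert squares only $K_S^2=-1$ remains. Remark \ref{remark:remaining} explains what our method gives in these cases.

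\paragraph{Conventions}
We work over $\IC$, and equivalences are exact and $\IC$-linear, unless another field is mentioned. Singular cohomology has rational coefficients. Throughout, $n\geq2$ and $S$ has Kodaira dimension $-\infty$. We write $g$ for the irregularity of $S$, and $r=-K_S^2$. If $g\geq1$, then $S\to\Sigma$ denotes the ruling over a curve of genus $g$, and $f$ the class of a fibre.

\section{Divisors and curves on Hilbert schemes}
\subsection{The second cohomology}
Let $X=\Hilb^nS$, and let $\mu\colon X\to S^{(n)}=S^n/\sym_n$ be the Hilbert--Chow morphism. We recall some standard facts; see \cite{beauville,egl,gs}.

The exceptional locus of $\mu$ is a prime divisor $B$, the \emph{diagonal}. Its class is $2\delta$, where $\delta\in\Pic X$ and $-\delta$ is $\mu$-ample. A general fibre $C\cong\IP^1$ of $B\to\mu(B)$ satisfies $\delta\cdot C=-1$.

For $a\in\HH^*(S)$ let $a_n\in\HH^*(X)$ be the class induced by $\sum_i\mathrm{pr}_i^*a$. We have $K_X=(K_S)_n$ and $\HH^0(X,\omega_X^{m})=\Sym^n\HH^0(S,\omega_S^{m})$ for all $m\in\IZ$. If $\Gamma\subset S$ is an irreducible curve, then $\Gamma_n$ is the class of the prime divisor of subschemes meeting $\Gamma$, which we also denote by $\Gamma_n$. Moreover,
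\begin{equation}\label{eq:H2}
  \HH^1(X)=\HH^1(S)_n,\qquad \HH^2(X)=\HH^2(S)_n\oplus\textstyle\bigwedge^2\HH^1(X)\oplus\IQ\delta,
\end{equation}
where the middle summand is embedded by the cup product. If $S$ is rational, then $\Pic X=(\Pic S)_n\oplus\IZ\delta$.

We always write a class $\alpha\in\HH^2(X)$ as
\begin{equation}\label{eq:alpha}
  \alpha=L_n+\sigma-t\delta,\qquad\text{so that}\qquad t=\alpha\cdot C.
\end{equation}
We set $\overline\alpha=L+\overline\sigma\in\HH^2(S)$, where $\overline{a_nb_n}=ab$ for $a,b\in\HH^1(S)$.

\begin{lemma}\label{lemma:test-curves}
Let $\Gamma\subset S$ be an irreducible curve. Let $V(\Gamma)\subset X$ be the closure of the locus of reduced subschemes with two points on $\Gamma$.
\begin{enumerate}
  \item[(a)] The divisor $\Gamma_n$ is swept out by curves on which $\alpha$ has degree $\overline\alpha\cdot\Gamma$.
  \item[(b)] The subvariety $V(\Gamma)$ has codimension two, and is swept out by curves on which $\alpha$ has degree $\overline\alpha\cdot\Gamma-t$.
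  \item[(c)] The number $K_X^{2n-2}\cdot V(\Gamma)$ is a positive multiple of $(K_S\cdot\Gamma)^2(K_S^2)^{n-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let one point move along $\Gamma$, and fix $n-1$ general points of $S$. This curve is disjoint from $B$.

For (b), do the same with one of the fixed points a general point of $\Gamma$. The degrees of classes pulled back from $S^{(n)}$ do not change. In local coordinates with $\Gamma=\{x=0\}$, the two points collide through the ideals $(x,y(y-\epsilon))$. The equation of $B$ is the discriminant $\epsilon^2$, so $\delta$ has degree one.

For (c), pull back along the finite surjection $\Gamma^2\times S^{n-2}\to\mu(V(\Gamma))$.
\end{proof}

\subsection{Intersection numbers against the canonical class}
Let $a^1,b^1,\dots,a^g,b^g$ be a symplectic basis of $\HH^1(S)=\HH^1(\Sigma)$, and put $\theta=\sum_ia^i_nb^i_n$. For $\alpha$ as in \eqref{eq:alpha} we define numbers $s,y,z$ by
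\begin{equation}
  \overline\sigma=gs\,f,\qquad y=K_S\cdot L,\qquad z=f\cdot L=f\cdot\overline\alpha.
\end{equation}
If $g=0$ we put $\theta=0$ and $s=z=0$.

\begin{proposition}\label{proposition:numbers}
Assume $r\neq0$. The following formulas hold up to nonzero factors which depend only on $n$, $g$, $r$ and $j$. For $0\leq j\leq\min(g,n)$,
\begin{equation}\label{eq:linear}
  \alpha\,\theta^jK_X^{2n-1-j}\ \sim\ \lambda_j(\alpha):=(n-j)\bigl(y-2(g-j)s\bigr)+\tfrac14jrz.
\end{equation}
In particular $\lambda_0(\alpha)=nK_S\cdot\overline\alpha$. If $g\leq1$, then
\begin{equation}\label{eq:Q0}
  \alpha^2K_X^{2n-2}\ \sim\ Q_0(\alpha):=L^2-2(n-1)t^2-\tfrac{2(n-1)}{r}y^2+2s\Bigl(z+\tfrac{4(n-1)}{r}y\Bigr).
\end{equation}
If $g=1$, then
\begin{equation}\label{eq:Q1}
  \alpha^2\theta K_X^{2n-3}\ \sim\ Q_1(\alpha):=L^2-2nt^2-\tfrac{2(n-2)}{r}y^2-yz.
\end{equation}
\end{proposition}

\begin{proof}
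Let $P$ be a symmetric class on $S^n$, regarded also as a class on $X$. Let $\Delta\colon S^{n-1}\to S^n$ repeat the first coordinate. Since $B=2\delta$ is contracted by $\mu$ and $\delta\cdot C=-1$, we have
\begin{equation}\label{eq:basic}
  \int_XP=\frac1{n!}\int_{S^n}P,\qquad\int_X\delta P=0,\qquad\int_X\delta^2P=-\frac1{2(n-2)!}\int_{S^{n-1}}\Delta^*P.
\end{equation}
Expand a product of the classes $a^i_n$, $b^i_n$ and of classes from $\HH^2(S)_n$ on a power of $S$. A term has nonzero integral only if every factor $S$ receives either no class of degree one, or exactly one pair $a^ib^i=f$. This gives, for $j\leq n$,
\begin{equation}\label{eq:Ij}
  I_j(L):=\int_X\frac{\theta^j}{j!}e^{L_n}=\binom gj(L\cdot f)^j\frac{(L^2/2)^{n-j}}{(n-j)!},
\end{equation}
and $I_j=0$ for $j>n$. Under $\Delta^*$ the classes $L$, $a^i$, $b^i$ on the first factor are doubled. So we obtain in the same way
\begin{equation}\label{eq:delta2}
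  \int_X\frac{\delta^2}2e^{L_n}=-\frac{(L^2/2)^{n-1}}{(n-2)!},\qquad
  \int_X\frac{\delta^2}2\theta e^{L_n}=-gn(L\cdot f)\frac{(L^2/2)^{n-2}}{(n-2)!}.
\end{equation}

The same expansion shows that only the monomials $a^i_nb^i_n$ in $\sigma$ contribute to \eqref{eq:linear}, and that they all contribute equally. We may therefore replace $\sigma$ by $s\theta$. Put $\kappa=K_S^2/2=-r/2$, and recall that $K_S\cdot f=-2$. Up to factorials, the left-hand side of \eqref{eq:linear} is
\[
  (\mathrm{d}I_j)_{K_S}(L)+s(j+1)I_{j+1}(K_S)
  =I_j(K_S)\Bigl(-\frac{jz}2+\frac{(n-j)y}{\kappa}-\frac{2s(g-j)(n-j)}{\kappa}\Bigr)
  =\frac{I_j(K_S)}{\kappa}\lambda_j(\alpha).
\]

If $g\leq1$, then $\sigma=s\theta$ and $\theta^2=0$. Substitute $K_S+L$ for $L$ in \eqref{eq:Ij} and \eqref{eq:delta2}, using $(K_S+L)^2/2=\kappa+y+L^2/2$ and $(K_S+L)\cdot f=z-2$. The terms of order two in $\alpha$ of $\int_Xe^{K_X+\alpha}$ and, for $g=1$, of $\int_X\theta e^{K_X+\alpha}$ are then
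\[
  \frac{\kappa^{n-1}}{2(n-1)!}Q_0(\alpha)\qquad\text{and}\qquad-\frac{\kappa^{n-2}}{(n-2)!}Q_1(\alpha).\qedhere
\]
\end{proof}

\subsection{Curves of canonical degree zero}
For $K_S^2=0$ we use the following lemma in place of Proposition \ref{proposition:numbers}.

\begin{lemma}\label{lemma:K-trivial-curves}
Assume $K_S^2=0$. There is a countable union $\Lambda$ of curves in $S$ with the following property. Suppose that an irreducible curve $\gamma\subset X$ with $K_X\cdot\gamma=0$ passes through a reduced subscheme disjoint from $\Lambda$. Then $-K_S$ is $\IQ$-linearly equivalent to a positive multiple of the fibre of a relatively minimal elliptic fibration $S\to\IP^1$, and $\gamma$ is contracted by the induced morphism $X\to(\IP^1)^{(n)}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ consist of the irreducible curves of negative self-intersection. If there are only countably many irreducible curves of $K_S$-degree zero, add these to $\Lambda$.

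Restrict the universal subscheme to the normalisation of $\gamma$. Each irreducible component surjects onto $\gamma$, so its image in $S$ is a point or a curve not contained in $\Lambda$. At least one image is a curve, because $\mu$ does not contract $\gamma$. These curves are nef and $-K_S$ is pseudo-effective, so they have non-positive $K_S$-degree. A positive combination of their degrees equals $K_X\cdot\gamma=0$, so all of them have degree zero.

By the choice of $\Lambda$, there are then uncountably many nef irreducible curves of $K_S$-degree zero. By the Hodge index theorem they are numerically proportional to $-K_S$, and hence pairwise disjoint. Some of them move in an algebraic family, which gives a fibration with fibre class proportional to $-K_S$. It is elliptic and relatively minimal by adjunction. The canonical bundle formula shows that the base is $\IP^1$ and gives the $\IQ$-linear equivalence. The curves swept out by $\gamma$ lie in fibres, which proves the last claim.
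\end{proof}

\section{K-equivalences}\label{section:K}
This section contains the proof of Theorem \ref{theorem:K}. We first show that it suffices to identify the two diagonals, and then rule out a second diagonal case by case.

\subsection{Numerical invariants and inequalities}
Let $\varphi\colon X\dashrightarrow X'$ be a birational map of smooth projective varieties of dimension $d$. Let $p\colon W\to X$ and $p'\colon W\to X'$ be a common resolution. By the negativity lemma \cite[Lemma 3.39]{km}, $\varphi$ is a K-equivalence as soon as $p^*K_X$ and $p'^*K_{X'}$ are numerically equivalent. In that case $p$ and $p'$ have the same exceptional divisors, so $\varphi$ is an isomorphism in codimension one. It induces isomorphisms $\varphi^*$ on $\Pic$, $\HH^1$ and $\HH^2$.

\begin{lemma}\label{lemma:K-general}
Let $\varphi$ be a K-equivalence.
\begin{enumerate}
  \item[(a)] Intersection numbers of canonical classes, classes in $\HH^1$, and at most two arbitrary classes in $\HH^2$ are preserved by $\varphi^*$.
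  \item[(b)] Suppose that $\varphi$ commutes with morphisms to a projective variety $Y$, possibly a point. Let $D'$ be a divisor on $X'$ which is nef over $Y$. Let $\gamma\subset X$ be an irreducible curve which is contracted in $Y$ and not contained in the indeterminacy locus of $\varphi$. Then $\varphi^*D'\cdot\gamma\geq D'\cdot\varphi_*\gamma\geq0$.
  \item[(c)] If $V\subset X$ is a subvariety of codimension two with $K_X^{d-2}\cdot V\neq0$, then $\varphi$ is defined at the generic point of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $W$, a product $P$ of canonical classes and classes in $\HH^1$ is pulled back from both $X$ and $X'$. For $\alpha'\in\HH^2(X')$ and $\alpha=\varphi^*\alpha'$, the class $F=p^*\alpha-p'^*\alpha'$ is a combination of exceptional divisors. It therefore pairs to zero with every class pulled back from $X$ or from $X'$. Hence $\int FP=0$ and $\int F(p^*\alpha+p'^*\alpha')P=0$, and we conclude by polarisation.

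(b) Choose $p$ to be an isomorphism over the domain of $\varphi$. By the negativity lemma, $p^*\varphi^*D'-p'^*D'$ is effective and $p$-exceptional. It has non-negative degree on the strict transform of $\gamma$.

(c) Suppose not. By Zariski's main theorem, the graph of $\varphi$ contains a subvariety $G$ of dimension $d-1$ which maps onto $V$. Let $G_v\subset X'$ be a general fibre of $G\to V$, and let $A'$ be ample on $X'$. The image of $G$ in $X'$ has dimension at most $d-2$, because $\varphi$ is an isomorphism in codimension one. As the two canonical classes are numerically equivalent on the graph, we get the contradiction
\[
  0=K_{X'}^{d-2}\cdot A'\cdot G=K_X^{d-2}\cdot A'\cdot G=(K_X^{d-2}\cdot V)(A'\cdot G_v)\neq0.\qedhere
\]
\end{proof}

For the rest of this section, $\varphi\colon X=\Hilb^nS\dashrightarrow X'=\Hilb^nT$ is a K-equivalence. Objects attached to $T$ carry a prime. We use $\varphi$ to identify prime divisors, and classes in $\HH^1$ and $\HH^2$, on $X$ and $X'$. Thus we can ask whether $B=B'$, and we can evaluate any class on both $C\subset X$ and $C'\subset X'$.

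The plurigenera of $X'$ vanish, so $T$ has Kodaira dimension $-\infty$. By \eqref{eq:H2}, the surfaces $S$ and $T$ have the same Betti numbers. Since $K_S^2=10-8g-b_2(S)$, they have the same invariants $g$ and $r$.

\begin{proposition}\label{proposition:inequality}
Let $D=L_n+\sigma-t\delta$ be a divisor class which is nef on $X'$. Then $t\geq0$ and $\overline D$ is nef on $S$. If $r\neq0$, then
\begin{equation}\label{eq:key}
  \overline D\cdot\Gamma\geq t\qquad\text{for every irreducible curve $\Gamma\subset S$ with $K_S\cdot\Gamma\neq0$.}
\end{equation}
\end{proposition}

\begin{proof}
The curves $C$ and those of Lemma \ref{lemma:test-curves}(a) sweep out divisors, so Lemma \ref{lemma:K-general}(b) applies to their general members. In the situation of \eqref{eq:key}, Lemmas \ref{lemma:test-curves}(c) and \ref{lemma:K-general}(c) show that $\varphi$ is defined at the generic point of $V(\Gamma)$. So Lemma \ref{lemma:K-general}(b) also applies to the general curve of Lemma \ref{lemma:test-curves}(b).
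\end{proof}

\subsection{Maps preserving the diagonal}
As in \cite{bor}, we use that $\pi_1(X\setminus B)$ is the wreath product $\pi_1(S)^n\rtimes\sym_n$.

\begin{proposition}\label{proposition:diagonal}
If $B=B'$, then $\varphi$ is an isomorphism and $S\cong T$.
\end{proposition}

\begin{proof}
Let $Y$ be a point if $g=0$, and let $Y=\Sigma^{(n)}$ otherwise.

We first show for $g\geq1$ that $\varphi$ covers an isomorphism $\Sigma^{(n)}\cong\Sigma'^{(n)}$. The varieties $X\setminus B$ and $X'\setminus B'$ agree outside codimension two, so they have the same fundamental group. The finite index subgroup $\pi_1(T)^n$ contains $H^n$ for some finite index subgroup $H\subset\pi_1(S)=\pi_1(\Sigma)$. Let $\tilde S\to\tilde\Sigma$ be the corresponding \'etale cover of $S\to\Sigma$. Then $\varphi$ lifts to a rational map $\tilde S^n\dashrightarrow T^n$.

As $\Sigma'^n$ contains no rational curves, the composition $\tilde S^n\dashrightarrow\Sigma'^n$ is a morphism and factors through $\tilde\Sigma^n$. So $\varphi$ covers a rational map $\Sigma^{(n)}\dashrightarrow\Sigma'^{(n)}$ which becomes a morphism on the finite cover $\tilde\Sigma^n$. By Zariski's main theorem this map is a morphism, and by symmetry it is an isomorphism.

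Now let $g$ be arbitrary, let $A'$ be ample on $T$, and write $A'_n=M-t\delta$ with $M=L_n+\sigma$. By Proposition \ref{proposition:inequality}, we have $t\geq0$ and $\overline M$ is nef. The class $M-\overline M_n$ is pulled back from $Y$, so $M$ is nef over $Y$ on $X$. Lemma \ref{lemma:K-general}(b) for $\varphi^{-1}$ gives
\[
  0\leq M\cdot C'=(A'_n+t\delta')\cdot C'=-t.
\]
Hence $t=0$, and $A'_n=M$ is nef over $Y$ on both $X$ and $X'$. By the negativity lemma its two pullbacks to $W$ agree. Since $M$ comes from $S^{(n)}$, every curve in $W$ which is contracted in $S^{(n)}$ is also contracted in $T^{(n)}$. So $S^{(n)}\dashrightarrow T^{(n)}$ is a morphism, and by symmetry an isomorphism.

The class $-\delta=-\delta'$ is relatively ample over $S^{(n)}$ on both $X$ and $X'$, so $\varphi$ is an isomorphism. Finally, $S$ is the locus in $S^{(n)}$ where the tangent space has maximal dimension \cite[\S2]{bor}. Hence $S\cong T$.
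\end{proof}

\subsection{The classes attached to a second diagonal}
\begin{lemma}\label{lemma:not-natural}
The divisor $B'$ is not of the form $\Gamma_n$ for an irreducible curve $\Gamma\subset S$.
\end{lemma}

\begin{proof}
Suppose that $B'=\Gamma_n$. Then $X\setminus B'=\Hilb^n(S\setminus\Gamma)$. Its fundamental group is the quotient of $\pi_1(S\setminus\Gamma)^n\rtimes\sym_n$ by the normal closure of the transpositions, so it is abelian. It is also isomorphic to $\pi_1(X'\setminus B')=\pi_1(T)^n\rtimes\sym_n$. Therefore $n=2$, and both surfaces are rational.

The class $K_{X'}|_{B'}$ is the pullback of $2K_T$. Hence $B'K_{X'}^3=0$, and if $r=0$ then $B'K_{X'}^2\alpha=0$ for all $\alpha$. On $X$, formula \eqref{eq:basic} gives
\[
  \Gamma_2K_X^2L_2=K_S^2(\Gamma\cdot L)+2(K_S\cdot\Gamma)(K_S\cdot L).
\]
Take $L=K_S$ if $r\neq0$, and any $L$ with $K_S\cdot L\neq0$ if $r=0$. Lemma \ref{lemma:K-general}(a) then gives $K_S\cdot\Gamma=0$, so $\Gamma^2\geq-2$.

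Since $\Gamma_2=2\delta'$, the class $\Gamma$ is divisible by two. So $4$ divides $\Gamma^2$, and $\Gamma^2\geq0$. Thus $\Gamma_2$ is nef on $X$, and Lemma \ref{lemma:K-general}(b) for $\varphi^{-1}$ contradicts $B'\cdot C'=-2$.
\end{proof}

Define $\beta\in\HH^2(S)$ and $\beta'\in\HH^2(T)$ by
\begin{equation}
  \beta\cdot L=L_n\cdot C',\qquad\beta'\cdot L'=L'_n\cdot C\qquad\text{for all }L\in\HH^2(S),\ L'\in\HH^2(T).
\end{equation}

\begin{lemma}\label{lemma:beta}
Assume $B\neq B'$.
\begin{enumerate}
  \item[(a)] The classes $\beta$ and $\beta'$ are nef and nonzero, and $K_S\cdot\beta=K_T\cdot\beta'=0$. In particular $r\geq0$.
  \item[(b)] If $r\neq0$ and $-K_S$ is pseudo-effective, then $\beta'^2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry it suffices to treat $\beta$. We have $K_S\cdot\beta=K_{X'}\cdot C'=0$. By Lemma \ref{lemma:not-natural}, no divisor $\Gamma_n$ contains the general curve $C'$, so $\beta$ is nef. The strict transform in $X$ of a general $C'$ does not lie in $B$, so it is not contracted by $\mu$. Lemma \ref{lemma:K-general}(b) for $\varphi^{-1}$ thus gives $\beta\cdot A>0$ for $A$ ample. Finally, $K_S^2\leq0$ by the Hodge index theorem.

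(b) Apply Proposition \ref{proposition:inequality} to $D=\beta'_n$, for which $t=\beta'^2$. Since $\lambda_0$ is preserved, $K_S\cdot\overline D=K_T\cdot\beta'=0$. Let $-K_S=P+Z$ be the Zariski decomposition. As $\overline D$ is nef, it has degree zero on every component $\Gamma$ of $Z$. If $t>0$, then \eqref{eq:key} forces $K_S\cdot\Gamma=0$ for all these components. Then $Z^2=-K_S\cdot Z=0$, so $Z=0$ and $-K_S$ is nef. This contradicts $K_S^2<0$.
\end{proof}

\begin{proposition}\label{proposition:zero}
If $K_S^2\geq0$, then $B=B'$.
\end{proposition}

\begin{proof}
Assume $B\neq B'$, so that $K_S^2=0$ by Lemma \ref{lemma:beta}(a). The strict transforms of the curves $C'$ are rational curves of $K_X$-degree zero which sweep out $B'\subset X$. By Lemma \ref{lemma:not-natural}, a very general point of $B'$ is a reduced subscheme which avoids any given countable union of curves in $S$. So Lemma \ref{lemma:K-trivial-curves} provides an elliptic fibration $S\to\IP^1$ such that these rational curves are contracted in $(\IP^1)^{(n)}$.

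A product of elliptic curves contains no rational curve. Hence two points of a very general subscheme in $B'$ lie on the same smooth fibre. The closure $R$ of the locus of reduced subschemes with this property is a prime divisor, so $B'=R$.

Choose coordinates $(x,y)$ near a general point of $S$, with $x$ pulled back from $\IP^1$. The divisor $R$ meets $C$ only in the vertical tangent direction. In the chart of $\Hilb^2S$ given by the ideals $(x-a-my,\,(y-u)^2-v)$, it has equation $m=0$, and $m$ is a coordinate on $C$. Thus $R\cdot C=1$, which is impossible since $B'=2\delta'$.
\end{proof}

\subsection{Rational surfaces}
\begin{proposition}\label{proposition:rational}
If $S$ is rational and $B\neq B'$, then $1\leq r\leq2n-3$ and $-K_S$ is not pseudo-effective.
\end{proposition}

\begin{proof}
By Proposition \ref{proposition:zero} we have $r\geq1$. Put $N=n-1$. By Lemma \ref{lemma:K-general}(a), \eqref{eq:linear} and \eqref{eq:Q0}, the map $\varphi^*$ preserves the linear form $K_S\cdot L$ and the quadratic form
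\[
  q(L_n-t\delta)=L^2-2Nt^2.
\]
This is the same expression as the Beauville--Bogomolov form in the K3 case \cite{beauville}. For the associated bilinear form we have $q(\delta,\alpha)=2N\alpha\cdot C$ and $q(\delta',\alpha)=2N\alpha\cdot C'$. It follows that
\begin{equation}\label{eq:delta-prime}
  \delta'=2N\beta_n-k\delta,\qquad\delta=2N\beta'_n-k\delta',\qquad\text{where }k=\delta'\cdot C=\delta\cdot C'.
\end{equation}
Here $k$ is a non-negative integer, because $B'$ does not contain the general $C$. The classes $\beta$ and $\beta'$ are integral, because $\Pic S$ and $\Pic T$ are unimodular. From $q(\delta)=q(\delta')=-2N$ we get
\begin{equation}\label{eq:pell}
  k^2=1+2Nb,\qquad\text{where }b=\beta^2=\beta'^2\geq0.
\end{equation}
In particular $k$ is odd.

\emph{Step 1: $b>0$.} Suppose that $b=0$, so $k=1$. Choose a nef class $A'$ on $T$ with $K_T\cdot A'<0$, and write $A'_n=L_n-t\delta$. Then $K_S\cdot L<0$, and $q(A'_n,\delta')=0$ gives $L\cdot\beta=t$.

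We have $\chi(K_S+\beta)=1$ and $h^2(K_S+\beta)=h^0(-\beta)=0$, so $K_S+\beta$ is effective. Since $K_S\cdot(K_S+\beta)=-r\neq0$, one of its components has nonzero canonical degree. Proposition \ref{proposition:inequality} now gives $L\cdot(K_S+\beta)\geq t$. This says $K_S\cdot L\geq0$, a contradiction.

By Lemma \ref{lemma:beta}(b), it follows that $-K_S$ is not pseudo-effective.

\emph{Step 2: $r<2N$.} By \eqref{eq:delta-prime} and \eqref{eq:pell} we have $\beta'_n=k\beta_n-b\delta$, and this class is nef on $X'$. Let $m$ be the minimum of $\beta\cdot E$ over all $(-1)$-curves $E\subset S$. Then \eqref{eq:key} gives
\[
  km\geq b>0.
\]
Since $S$ has Picard number at least three, its $K_S$-negative extremal rays are spanned by $(-1)$-curves. By the cone theorem $\beta+mK_S$ is nef, so
\[
  0\leq(\beta+mK_S)^2=b-rm^2.
\]
Suppose that $r\geq2N$. The two inequalities give $2Nm\leq k$, and hence $2Nm\leq k-1$ since $k$ is odd. Therefore
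\[
  k^2-1=2Nb\leq2Nmk\leq k^2-k.
\]
So $k=1$, which contradicts $b>0$.
\end{proof}

\subsection{Irrational ruled surfaces}
\begin{proposition}\label{proposition:ruled}
If $g\geq1$ and $B\neq B'$, then $g=1$, $1\leq r\leq2n-3$, and $-K_S$ is not pseudo-effective.
\end{proposition}

\begin{proof}
Again $r\geq1$. By \eqref{eq:linear} for $j=0$, the form $(a,b)\mapsto a_nb_nK_X^{2n-1}$ is a fixed nonzero multiple of the intersection form on $\HH^1(\Sigma)$. So Lemma \ref{lemma:K-general}(a) gives $\theta=\theta'$. By the same lemma, $\varphi^*$ preserves all the forms in Proposition \ref{proposition:numbers}.

Consider the class $D=f'_n=L_n+\sigma-t\delta$, which is nef on $X'$. Here $t=f'\cdot\beta'$. If $t=0$, then $\beta'$ is proportional to $f'$ by the Hodge index theorem. This is impossible because $\beta'\neq0$, $K_T\cdot\beta'=0$ and $K_T\cdot f'=-2$. Hence $t>0$. Computed on $X'$, the class $D$ has coordinates
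\begin{equation}\label{eq:coordinates}
  (s',y',z',t')=(0,-2,0,0).
\end{equation}

\emph{Step 1: $g=1$.} Suppose that $g\geq2$. As a polynomial in $j$, we have
\[
  \lambda_j=-2sj^2+\bigl(2(n+g)s-y+\tfrac14rz\bigr)j+n(y-2gs).
\]
So $\lambda_0,\lambda_1,\lambda_2$ determine $s,y,z$, and \eqref{eq:coordinates} gives $z=0$. But \eqref{eq:key} for a general fibre of the ruling gives $z\geq t>0$, a contradiction.

\emph{Step 2: $r<2n-2$.} For $g=1$ the linear forms $y-2s$ and $\ell=z+4(n-1)y/r$ are preserved, being multiples of $\lambda_0$ and $\lambda_1$. Hence so is the quadratic form
\begin{equation}\label{eq:Psi}
  \Psi=\tfrac12\bigl(Q_0-Q_1+(y-2s)\ell\bigr)=t^2+yz+\tfrac{2n-3}{r}y^2.
\end{equation}
Evaluate $\ell$ and $\Psi$ on $D$, compare with \eqref{eq:coordinates}, and put $w=-2-y$. This gives
\begin{equation}\label{eq:pell-elliptic}
  rz=4(n-1)w,\qquad rt^2=4w+(2n-1)w^2.
\end{equation}
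Since $r\geq1$, the ruling has a reducible fibre. The components of negative canonical degree in this fibre are $(-1)$-curves. Their multiplicities add up to at least two, because $K_S\cdot f=-2$. By Proposition \ref{proposition:inequality} we get $z\geq2t$, that is, $w\geq rt/(2n-2)$. Substituting this into \eqref{eq:pell-elliptic} yields
\[
  r<\frac{(2n-2)^2}{2n-1}<2n-2.
\]

\emph{Step 3: $-K_S$ is not pseudo-effective.} The radical of $\Psi$ is the subspace $t=y=z=0$, and it is preserved by $\varphi^*$. Therefore $L'_n\cdot C=0$ for every $L'\in\HH^2(T)$ orthogonal to $K_T$ and $f'$. So $\beta'$ lies in the span of $K_T$ and $f'$. Being orthogonal to $K_T$, it is a nonzero multiple of $-K_T+\frac r2f'$, which has square $r$. Thus $\beta'^2>0$, and Lemma \ref{lemma:beta}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:K}]
Under each of the conditions (i)--(iii), Propositions \ref{proposition:rational} and \ref{proposition:ruled} give $B=B'$. We conclude by Proposition \ref{proposition:diagonal}.
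\end{proof}

\section{Derived equivalences}
In this section, $\Phi\colon\Db(X')\to\Db(X)$ is an equivalence, where $X=\Hilb^nS$ and $X'=\Hilb^nT$. By Orlov \cite{orlov-survey}, it is a Fourier--Mukai functor. It induces isomorphisms of the canonical and of the anticanonical rings, compatible with the action of a section of $\omega^m$ as a natural transformation $\mathrm{id}\to-\otimes\omega^m$. In particular, $T$ has Kodaira dimension $-\infty$.

\subsection{The support of the kernel}
Let $Z\subset X\times X'$ be the support of the kernel of $\Phi$. We use the following facts; see \cite{kawamata} and \cite[Chapter 6]{huybrechts}.
\begin{itemize}
  \item Both projections from $Z$ are surjective and have connected fibres.
  \item The pullbacks of $K_X$ and $K_{X'}$ to $Z$ are numerically equivalent.
  \item If some fibre of one of the projections is finite, then $Z$ contains the graph of a birational map $X\dashrightarrow X'$.
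\end{itemize}

\begin{proposition}\label{proposition:dichotomy}
Either $X$ and $X'$ are K-equivalent, or both $S$ and $T$ carry elliptic fibrations as in Lemma \ref{lemma:K-trivial-curves}.
\end{proposition}

\begin{proof}
If some fibre is finite, then the resulting birational map is a K-equivalence. So assume that all fibres of both projections have positive dimension.

Choose a subvariety $G\subset Z$ of dimension $2n+1$ which maps onto $X$, with general fibre $G_x$. For $A'$ ample on $X'$ we have
\[
  (K_X^{2n})(A'\cdot G_x)=K_X^{2n}\cdot A'\cdot G=K_{X'}^{2n}\cdot A'\cdot G=0.
\]
By \eqref{eq:Ij} this gives $K_S^2=0$. Every point of $X$ lies on a curve contained in a fibre of $Z\to X'$, and such a curve has $K_X$-degree zero. So Lemma \ref{lemma:K-trivial-curves} applies to $S$, and by symmetry to $T$.
\end{proof}

\subsection{Torsors under abelian varieties}
Let $A$ and $A'$ be abelian varieties over an algebraically closed field of characterist zero. A point $c\in A\times\hat A$ defines an autoequivalence $\rho(c)$ of $\Db(A)$, given by translating and tensoring. An isomorphism $\tau\colon A'\times\hat A'\to A\times\hat A$ is \emph{isometric} if $\tau^{-1}=\tilde\tau$, where
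\[
  \tau=\begin{pmatrix}x&y\\z&w\end{pmatrix},\qquad\tilde\tau=\begin{pmatrix}\hat w&-\hat y\\-\hat z&\hat x\end{pmatrix}.
\]
Orlov \cite{orlov-abelian} proved the following three statements.
\begin{itemize}
  \item An equivalence $\Theta\colon\Db(A')\to\Db(A)$ determines an isometric isomorphism $\tau$ by $\Theta\rho(c)\cong\rho(\tau c)\Theta$.
  \item Every isometric isomorphism arises in this way.
  \item Two equivalences with the same $\tau$ differ by some $\rho(c)$ and a shift.
\end{itemize}

\begin{lemma}\label{lemma:torsors}
Let $V$ and $V'$ be torsors under abelian varieties $A$ and $A'$ over a field $k$ of characteristic zero. The isometric isomorphism $\tau$ of a $k$-linear equivalence $\Db(V')\to\Db(V)$ is defined over $k$. If $\tau$ also comes from a $k$-linear equivalence $\Theta\colon\Db(A')\to\Db(A)$, then
\[
  \tau_*([V'],0)=([V],0)\qquad\text{in }\HH^1(k,A\times\hat A).
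\]
\end{lemma}

\begin{proof}
The first claim holds because $\tau$ is canonical. Trivialise the torsors over $\bar k$, and let $\xi$ and $\xi'$ be the corresponding cocycles. We obtain an equivalence $\Theta_0\colon\Db(A'_{\bar k})\to\Db(A_{\bar k})$. Its conjugate under an element $h$ of the Galois group is $\rho\bigl(\tau(\xi'_h,0)-(\xi_h,0)\bigr)\Theta_0$.

On the other hand, $\Theta_0\cong\rho(c)\Theta$ up to shift, for some $c$. So this conjugate is also $\rho(hc-c)\Theta_0$. Hence the two cocycles differ by a coboundary.
\end{proof}

We also need the following well-known fact, in which elliptic curves are identified with their duals.

\begin{lemma}\label{lemma:isometries}
Let $J$ and $J'$ be elliptic curves over a field $k$ of characteristic zero. Every isometric isomorphism $J'\times J'\to J\times J$ over $k$ is the product of an isomorphism $\psi\colon J'\to J$ over $k$ and a matrix in $\mathrm{SL}_2(\IZ)$. It comes from a $k$-linear equivalence.
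\end{lemma}

\begin{proof}
The isometry relations say that $\hat wy$, $\hat xz$, $x\hat y$ and $z\hat w$ are self-dual, hence integers, and that $\hat wx-\hat yz=1$. If $x,y\neq0$, then all four entries are proportional. If $y=0$ then $w=x$, and if $x=0$ then $z=-y$, so the same holds. The entries are thus integer multiples of a single $\psi\in\Hom_k(J',J)$. The last relation shows that $\deg\psi$ and the determinant of the integer matrix are both one. Finally, $\mathrm{SL}_2(\IZ)$ is generated by the isometries of the Poincar\'e transform and of $-\otimes\mathcal{O}_J(0)$.
\end{proof}

\subsection{Elliptic surfaces}\label{subsection:elliptic}
\begin{proposition}\label{proposition:elliptic}
If $S$ and $T$ carry elliptic fibrations as in Lemma \ref{lemma:K-trivial-curves}, then $\Db(S)\cong\Db(T)$.
\end{proposition}

\begin{proof}
Let $b$ be a coordinate on $\IP^1$. The generic fibres of $S$ and $T$ are torsors under elliptic curves $J$ and $J'$ over $\IC(b)$. Let $\xi$ and $\xi'$ be their classes.

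\emph{Step 1: passing to generic fibres.} The anticanonical model of $X$ is the morphism $X\to(\IP^1)^{(n)}=\IP^n$, and similarly for $X'$. So $\Phi$ identifies the two copies of $\IP^n$. Let $F$ be their common function field, and let $V$ and $V'$ be the generic fibres.

The category $\Db(V)$ is the Verdier quotient of $\Db(X)$ by the objects whose support does not dominate $\IP^n$. These are exactly the objects annihilated by some nonzero section of a negative power of $\omega_X$. Therefore $\Phi$ descends to an equivalence $\Db(V')\to\Db(V)$. It is $F$-linear, because elements of $F$ are ratios of such sections. By \cite{orlov-survey} it is again a Fourier--Mukai functor, so we can extend scalars.

\emph{Step 2: identifying the base curves.} Over the $\sym_n$-extension $\tilde F=\IC(b_1,\dots,b_n)$ of $F$, the variety $V$ is the torsor with class $(\xi_1,\dots,\xi_n)$ under $J_1\times\dots\times J_n$. Here the index $i$ denotes the base change $b\mapsto b_i$. So $V$ is a torsor under an abelian variety $A$ over $F$.

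The rational Tate module of $A$ is unramified outside the discriminant hypersurface and finitely many hyperplanes. It is ramified along the discriminant, since inertia exchanges two factors. The same holds for $A'$, and $A\times\hat A\cong A'\times\hat A'$ by Lemma \ref{lemma:torsors}. The discriminant is irreducible of degree $2n-2\geq2$, so the two discriminants correspond to each other.

The discriminant is projectively dual to a rational normal curve. Hence the identification of the two copies of $\IP^n$ is induced by an isomorphism of the two copies of $\IP^1$. We may assume that this is the identity.

\emph{Step 3: extracting an isometry.} Over $\tilde F$, write the isometric isomorphism as a matrix $\tau=(\tau_{ij})$, with $\tau_{ij}\colon J'_j\times J'_j\to J_i\times J_i$. We claim that $\tau$ comes from an equivalence $\Db(A'_{\tilde F})\to\Db(A_{\tilde F})$. In each of two cases we also define an isometric isomorphism $u\colon J'\times J'\to J\times J$ over $\IC(b)$.

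Suppose first that $J$ is not constant. For $i\neq j$, the curve $J'_j$ becomes constant over the field
\[
  k_i=\overline{\IC(b_l:l\neq i)}\,(b_i).
\]
The curve $J_i$ does not, as one sees by specialising the $b_l$. An elliptic curve isogenous to a constant one is constant, so $\tau_{ij}=0$. The same holds if $J'$ is not constant, using $k_j$. Thus $\tau$ is diagonal, and the claim follows from Lemma \ref{lemma:isometries}. We set $u=\tau_{11}$. It is defined over $\IC(b_1)$, because this field is algebraically closed in $\tilde F$.

Suppose next that $J$ and $J'$ are both constant. Then $\tau$ is defined over $\IC$, so the claim follows from Orlov's results. Since $\tau$ descends to $F$, it commutes with $\sym_n$. Hence $\tau_{ii}=u+v$ and $\tau_{ij}=v$ for $i\neq j$, for some $u$ and $v$. Subtracting an off-diagonal entry of $\tilde\tau\tau=1$ from a diagonal one gives $\tilde uu=1$, so $u$ is isometric.

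\emph{Step 4: comparing the torsors.} Apply Lemma \ref{lemma:torsors} over $k_1$, where $\xi_j$ and $\xi'_j$ vanish for $j\geq2$. It gives
\[
  \tau_{11}(\xi'_1,0)=(\xi_1,0),\qquad\tau_{21}(\xi'_1,0)=0.
\]
In both cases of Step 3 we obtain $u(\xi',0)=(\xi,0)$ over $k_1$. A torsor over $\IC(b_1)$ with a $k_1$-point has a $\IC(b_1)$-point, by specialisation. So this equality already holds over $\IC(b)$.

By Lemma \ref{lemma:isometries}, there are an isomorphism $\psi\colon J'\to J$ and coprime integers $a,c$ with $\xi=a\psi_*\xi'$ and $c\xi'=0$. Thus $a$ is coprime to the order of $\xi'$. It is then coprime to the minimal fibre degree of a multisection of $T$, which has the same prime divisors \cite{lang-tate}.

By Bridgeland \cite{bridgeland}, the relative Jacobian of $T$ of degree $a$ is a smooth relatively minimal elliptic surface which is derived equivalent to $T$. Its generic fibre has class $a\xi'$, so it is isomorphic to $S$ by the uniqueness of relatively minimal models.
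\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:derived}]
One implication is \eqref{eq:ploog}. For the other, apply Proposition \ref{proposition:dichotomy}. In the first case $S\cong T$ by Theorem \ref{theorem:K}. In the second case $S$ is a relatively minimal elliptic surface, and $\Db(S)\cong\Db(T)$ by Proposition \ref{proposition:elliptic}.
\end{proof}

\section{An example and the remaining cases}
\begin{example}
Uehara \cite{uehara} constructed rational elliptic surfaces $S$ and $T$ which are derived equivalent but not isomorphic. So the exception in the last sentence of Theorem \ref{theorem:derived} is needed. For every $n\geq2$, the varieties $\Hilb^nS$ and $\Hilb^nT$ are rational and derived equivalent. By Theorem \ref{theorem:K} they are not K-equivalent.
\end{example}

\begin{remark}\label{remark:remaining}
Suppose that $S$ satisfies none of (i)--(iii), and that $\Db(\Hilb^nS)\cong\Db(\Hilb^nT)$. Then $K_S^2\neq0$, so Proposition \ref{proposition:dichotomy} still gives a K-equivalence. In particular, $T$ has the same Betti numbers as $S$. If $T\not\cong S$, then the two diagonals are distinct, and they give a solution of \eqref{eq:pell} with $b>0$ or of \eqref{eq:pell-elliptic} with $t>0$. Our inequalities do not exclude such solutions when $1\leq r\leq2n-3$, and we do not know whether any of them comes from a K-equivalence.
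\end{remark}

\end{document}
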